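\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{Biharmonic maps with rough boundary behaviour on conformally compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a biharmonic map between conformally compact manifolds, with non-positively curved target, and let $x,X$ be boundary defining functions of the domain and the target. Usula proved that $u$ is harmonic if it is polyhomogeneous, transversal to the boundary, and non-constant on each boundary component. We replace polyhomogeneity and transversality by the single assumption that $u^*X/x$ is positive and continuous up to the boundary. If this quotient is only bounded above and below, we show that $u$ still has Lipschitz boundary values, and that $u$ is harmonic exactly when their differential is non-zero almost everywhere. A logarithmic loss destroys both results, even for diffeomorphisms of hyperbolic space, and the curvature assumption cannot be removed. We also prove that biharmonic quasi-isometric embeddings between pinched Hadamard manifolds are harmonic.
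\end{abstract}
\maketitle

\section{Introduction}

A smooth map $u:(M,g)\to(N,h)$ is \emph{harmonic} when its tension field $\tau=\tau(u)=\tr_g\nabla du$ vanishes. It is \emph{biharmonic} when it is stationary for $\int|\tau|^2$ under compactly supported variations. Writing $u_i=du(e_i)$ for a local orthonormal frame, this means that
\begin{equation}\label{eq:bih}
\Delta\tau+\sum_i R_h(\tau,u_i)u_i=0 .
\end{equation}
Here $\Delta=\tr\nabla^2$, and $\langle R_h(V,W)W,V\rangle$ has the sign of the sectional curvature.

Non-positive curvature in the target leaves little room for biharmonic maps that are not harmonic. On a closed domain there are none \cite{Jiang}. On a complete domain, the same conclusion holds under integrability or smallness conditions on $du$ and $\tau$; see \cite{NUG,Maeta,Luo,BL}. For isometric immersions the question is the generalized Chen conjecture. It is known for proper immersions when the ambient curvature is bounded \cite{MaetaProper}, and for hypersurfaces of hyperbolic space \cite{FHY}. The present paper is about general maps.

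Usula \cite{Usula} found a rigidity theorem that needs no integrability. Let $M^{m+1}$ and $N^{n+1}$ be compact connected manifolds with boundary, with boundary defining functions $x$ and $X$. Let $g$ and $h$ be \emph{conformally compact} metrics on the interiors $M^\circ$ and $N^\circ$: the metrics $x^2g$ and $X^2h$ extend polyhomogeneously to $M$ and $N$. A \emph{simple $b$-map} is a map $u:M\to N$ which is polyhomogeneous, so that it has a complete asymptotic expansion at $\partial M$, and for which $u^*X$ is a boundary defining function. The main theorem of \cite{Usula} says that, if $h$ has non-positive curvature, a biharmonic simple $b$-map which is non-constant on each component of $\partial M$ is harmonic.

The expansion is essential to that proof, which evaluates the fourth order equation at the boundary and then applies the elliptic theory of Mazzeo and Melrose. The natural boundary regularity for harmonic maps is much lower: it is $C^1$ in the Dirichlet problem at infinity \cite{LT,AM}, and quasi-isometries need not be differentiable at the boundary at all \cite{BH}. We show that no regularity has to be assumed, apart from a zeroth order condition on the single function $u^*X$.

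\begin{defn}
A smooth map $u:M^\circ\to N^\circ$ is a \emph{rough $b$-map} if $C^{-1}x\le u^*X\le Cx$ for some $C$. It is a \emph{continuous $b$-map} if $u^*X/x$ extends to a positive continuous function on $M$.
\end{defn}

Simple $b$-maps are continuous $b$-maps. The definition does not ask for boundary values to exist. We will see that a biharmonic rough $b$-map extends to a Lipschitz map $M\to N$ (Proposition \ref{prop:lip}), and we denote its restriction to the boundary by $\phi:\partial M\to\partial N$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $(M^{m+1},g)$ and $(N^{n+1},h)$ be conformally compact, with $m\ge1$ and $h$ of non-positive sectional curvature. A biharmonic continuous $b$-map is harmonic if and only if $\phi$ is non-constant on each connected component of $\partial M$.
\end{thm}

Without continuity there is still an exact criterion.

\begin{thm}\label{thm:rough}
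With $M$ and $N$ as in Theorem \ref{thm:main}, a biharmonic rough $b$-map is harmonic if and only if $d\phi\ne0$ almost everywhere on $\partial M$.
\end{thm}

For $m=0$, every biharmonic rough $b$-map is harmonic (Remark \ref{rem:m0}). In the class of maps used in \cite{LT,AM}, transversality need not be assumed either.

\begin{cor}\label{cor:C1}
With $M$ and $N$ as in Theorem \ref{thm:main}, let $u:M\to N$ be a $C^1$ map with $u^{-1}(\partial N)=\partial M$, whose boundary map has nowhere vanishing differential. If $u$ is biharmonic in $M^\circ$, then it is harmonic.
\end{cor}

The same estimates apply to manifolds with no smooth compactification. A Hadamard manifold is \emph{pinched} if its dimension is at least $2$ and its sectional curvature lies between two negative constants.

\begin{thm}\label{thm:qi}
Every biharmonic quasi-isometric embedding between pinched Hadamard manifolds is harmonic.
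\end{thm}

Benoist and Hulin \cite[Theorem 1.1]{BH} proved that a quasi-isometric embedding between such manifolds lies at bounded distance from exactly one harmonic map. Hence it lies at bounded distance from exactly one biharmonic map.

One might hope that Theorem \ref{thm:main} holds for every map that is continuous up to the boundary, or for every target. Both hopes are false.

\begin{thm}\label{thm:ex}
\begin{enumerate}
\item For every $m\ge1$, the ball model of $\HH^{m+1}$ has a biharmonic, non-harmonic self-diffeomorphism $u$ with $|du|$ bounded, which extends continuously by the identity of the sphere, and which satisfies $u^*x\sim\sqrt2\,x\log(1/x)$ as $x\to0$.
\item The annulus carries conformally compact metrics $g,h$ for which the identity map is biharmonic and not harmonic.
\end{enumerate}
\end{thm}

Two questions are not settled here. We do not know whether non-constancy of $\phi$ already suffices in Theorem \ref{thm:rough}, and we do not treat growth rates of $u^*X$ strictly between $x$ and $x\log(1/x)$.

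The proofs use no pseudodifferential calculus. In \S\ref{sec:interior} we prove an interior estimate for $|du|+|\tau|$, a biharmonic counterpart of Cheng's gradient estimate \cite{Cheng}. Its integral part uses the cutoff technique of \cite{NUG}; for biharmonic functions, compare \cite{BC}. In \S\ref{sec:models} the estimate lets us blow up $u$ at the boundary. The idea of passing to model maps between hyperbolic spaces, and of concluding by connectedness of the boundary, comes from \cite{Usula}. There the models are linear. For a continuous $b$-map they are arbitrary biharmonic maps of the form $(x,y)\mapsto(x,Y(x,y))$, and the main work, in \S\ref{sec:model}, is to show that such a map is harmonic unless $Y$ is constant. Section \ref{sec:proof} proves the rigidity theorems and \S\ref{sec:ex} constructs the examples.

\section{Interior estimates}\label{sec:interior}

\subsection{Conformally compact manifolds}
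We realize $\HH^{m+1}$ as $\{(x,y):x>0,\ y\in\R^m\}$ with metric $x^{-2}(dx^2+dy^2)$, and use coordinates $(X,Y)$ on $\HH^{n+1}$. If $\Delta_0$ is the Euclidean Laplacian, then
\[
\Delta=x^2\Delta_0-(m-1)x\partial_x,\qquad dV=x^{-m-1}dx\,dy,\qquad \Delta x^m=0,\qquad\Delta\log x=-m .
\]

For a conformally compact metric $g$ we use only the following consequence of the polyhomogeneity assumed in \cite{Usula}. The metric $\bar g=x^2g$ is continuous on $M$, and for some $\varepsilon\in(0,1]$ its coordinate derivatives of each order $j\ge1$ are $O(x^{\varepsilon-j})$. The same holds for $\bar h=X^2h$.

Put $a=|dx/x|_g$ and $A=|dX/X|_h$. These functions are continuous up to the boundary and positive there. Near $y_0\in\partial M$, complete $x$ to \emph{adapted coordinates} $(x,y)$, in which $\bar g=a^{-2}(dx^2+dy^2)$ at $y_0$. If $s_k\to0$ and $y_k\to y_0$, the pull-backs of $g$ by $(x,y)\mapsto(s_kx,y_k+s_ky)$ converge, smoothly on compact subsets of the open half-space, to $a(y_0)^{-2}$ times the hyperbolic metric. In particular the curvature is bounded, and negative near the boundary. With $t=-\log X$, we have near the respective boundaries
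\begin{gather}
\Delta x^{s}=s(s-m)a^2x^s+O(x^{s+\varepsilon}),\label{eq:xs}\\
\nabla^2t=A^2h-dt\otimes dt+o(1),\qquad \nabla^2(1/X)=\bigl(A^2h+o(1)\bigr)/X .\label{eq:hess}
\end{gather}

\subsection{The Bochner inequality}
Let $u$ be biharmonic and set
\[
\D=|\nabla\tau|^2+\sum_i|\tau\wedge u_i|^2 .
\]
If $K_h\le0$ along $u$, pairing \eqref{eq:bih} with $\tau$ gives
\begin{equation}\label{eq:bochner}
\tfrac12\Delta|\tau|^2\ge|\nabla\tau|^2 .
\end{equation}
If $K_h\le-1$ it gives $\frac12\Delta|\tau|^2\ge\D$, with equality when $K_h=-1$. Oniciuc \cite{Oniciuc} observed that a constant non-zero $|\tau|$ then forces $u$ to have rank at most one. We need a quantitative form of this.

\begin{lem}\label{lem:geo}
Let $N$ be complete with bounded curvature, and let $|du|\le L$. Let $c:[0,R]\to M$ be a unit speed curve along which $\tau\ne0$, and let $\gamma$ be the complete geodesic tangent to $\tau(c(0))$. Then
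\[
d\bigl(u(c(R)),\gamma\bigr)\le C\int_c\frac{\sqrt\D}{|\tau|},
\]
where $C$ depends only on $LR$ and the curvature bound.
\end{lem}

\begin{proof}
View $\nu=\tau/|\tau|$, along $c$, as a curve in the unit tangent bundle of $N$ with the Sasaki metric. Put $\omega=\langle du(c'),\nu\rangle$. The velocity of $\nu$ is $\omega$ times the geodesic spray, plus a vector with horizontal part $du(c')-\omega\nu$ and vertical part $\nabla_{c'}\nu$. That vector has norm at most $\sqrt\D/|\tau|$. The geodesic flow satisfies $|d\Phi_t|\le e^{C|t|}$. So, with $\ell(s)=\int_0^s\omega$, the curve $\Phi_{-\ell(s)}\nu(s)$ has speed at most $e^{CLR}\sqrt\D/|\tau|$. Integrate, apply $\Phi_{\ell(R)}$, and project to $N$.
\end{proof}

\subsection{An a priori estimate}

\begin{prop}\label{prop:est}
Let $(M,g)$ be complete with $\Ric\ge-k$, $k\ge0$. Let $u$ be a biharmonic map from $B=B(p,1)$ to $N$, with $K_h\le0$ along $u$. Suppose that a $C^2$ function $w$, defined near $u(B)$, satisfies along $u$
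\[
|dw|\le L,\qquad \sum_i\nabla^2w(u_i,u_i)\ge|du|^2 .
\]
Then $|du|(p)+|\tau|(p)\le CL$, where $C$ depends only on $k$ and $\dim M$.
\end{prop}

\begin{proof}
Take a Lipschitz cutoff $0\le\eta\le1$, compactly supported in $B$ and equal to $1$ on $B(p,\frac12)$, with $|d\eta|\le4$. Put $I=\int\eta^2|du|^2$ and $J=\int\eta^4|\tau|^2$. Testing \eqref{eq:bochner} with $\eta^6$ gives $\int\eta^6|\nabla\tau|^2\le CJ$. Since $\tau$ is the divergence of $du$,
\[
J=-\int\langle du,\nabla(\eta^4\tau)\rangle\le\int\eta^4|du||\nabla\tau|+16\int\eta^3|du||\tau|\le C\sqrt{IJ}.
\]
Thus $J\le CI$. Next, testing $\Delta(w\circ u)\ge|du|^2-L|\tau|$ with $\eta^2$ gives
\[
I\le L\int\eta^2|\tau|+8L\int\eta|du|\le CL|B|^{1/2}\sqrt I .
\]
Hence $I+J\le CL^2|B|$.

The Bochner formula for maps gives $\frac12\Delta|du|^2\ge\langle du,\nabla\tau\rangle-k|du|^2$. Adding \eqref{eq:bochner}, we find that $\Theta=|du|^2+|\tau|^2$ satisfies $\Delta\Theta\ge-\kappa^2\Theta$, with $\kappa^2=2k+\frac12$. So $\Theta\cosh(\kappa s)$ is subharmonic on $B\times\R$. Under a lower Ricci bound, a non-negative subharmonic function is bounded at the centre of a ball of radius $\frac12$ by a constant times its mean on that ball \cite{LS}. Together with volume comparison, this gives $\Theta(p)\le C(I+J)/|B|\le CL^2$.
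\end{proof}

\section{Rough $b$-maps and their models}\label{sec:models}

No assumption on the curvature in the interior of $N$ is needed in this section.

\subsection{Boundary values}

\begin{prop}\label{prop:lip}
If $u$ is a biharmonic rough $b$-map, then $|du|_{g,h}$ and $|\tau|$ are bounded, and $u$ extends to a Lipschitz map $(M,\bar g)\to(N,\bar h)$.
\end{prop}

\begin{proof}
Let $p$ be close to $\partial M$. On $B(p,1)$, both $x$ and $u^*X$ are comparable to $x(p)$, so the image lies where $K_h<0$. By \eqref{eq:hess}, Proposition \ref{prop:est} applies to $w=Cx(p)/X$, with $C$ and $L$ independent of $p$. Finally, $|du|_{\bar g,\bar h}=(u^*X/x)\,|du|_{g,h}$.
\end{proof}

\begin{rem}\label{rem:m0}
If $m=0$ and $K_h\le0$, then $|\tau|^2$ is a bounded convex function of arclength, hence constant, and $\tau$ is parallel by \eqref{eq:bochner}. The bounded function $\langle u',\tau\rangle$ then has constant derivative $|\tau|^2$, so $\tau=0$. From now on $m\ge1$.
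\end{rem}

\subsection{Model maps}

\begin{defn}
A \emph{model map} is a biharmonic map $v=(X,Y):\HH^{m+1}\to\HH^{n+1}$ with $C^{-1}x\le X\le Cx$ for some $C$.
\end{defn}

By the proof of Proposition \ref{prop:lip}, a model map has bounded $|dv|$ and $|\tau|$. It is Lipschitz for the Euclidean metrics, so it has a boundary map $Y(0,\cdot)$.

Let $u$ be a biharmonic rough $b$-map. Take adapted coordinates at $y_0\in\partial M$ and at $\phi(y_0)$. For $s_k\to0$ and $y_k\to y_0$, consider the \emph{rescalings}
\begin{equation}\label{eq:resc}
u_k(x,y)=s_k^{-1}\bigl(u(s_kx,y_k+s_ky)-u(0,y_k)\bigr).
\end{equation}
Near $\partial M$, define the normalized tension $T=(A\circ u)\,a^{-2}|\tau(u)|$.

\begin{lem}\label{lem:blowup}
A subsequence of $u_k$ converges to a model map $v$, locally uniformly on the closed half-space and smoothly in its interior. Along it, $T(s_kx,y_k+s_ky)\to|\tau(v)|(x,y)$. If $y_k=y_0$ for all $k$ and $\phi$ is differentiable at $y_0$, the boundary map of $v$ is $d\phi_{y_0}$. The rescalings of a model map, with arbitrary $s_k>0$ and $y_k\in\R^m$, subconverge in the same way.
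\end{lem}

\begin{proof}
The $u_k$ are uniformly Lipschitz and fix the origin, and their first components are uniformly comparable to $x$. They are biharmonic for metrics that converge smoothly in the open half-spaces. As $du_k$ and $\tau(u_k)$ are bounded, the $u_k$ are locally bounded in $W^{2,q}$ for every $q<\infty$. Equation \eqref{eq:bih} is then a linear system for $\tau(u_k)$ with scalar principal part and locally bounded coefficients; second derivatives of $u_k$ enter only through $\Delta u_k$. So $\tau(u_k)$ is locally bounded in $W^{2,q}$, and Schauder estimates give local bounds of all orders. Multiplying the two metrics by the constants $a^{-2}$ and $A^{-2}$ preserves biharmonicity and multiplies $|\tau|$ by $a^2/A$. The statement on the boundary map is the definition of differentiability.
\end{proof}

We call such a limit $v$ a \emph{blow-up} of $u$ at $y_0$.

\begin{lem}\label{lem:model}
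Let $v=(X,Y)$ be a model map.
\begin{enumerate}
\item If $|\tau|$ is a non-zero constant, then $Y$ is constant and $|\tau|=m$.
\item If $v$ is not harmonic, then $\sup|\tau|=m$, and some sequence of rescalings of $v$ converges to a model map with constant $Y$.
\item If the boundary map of $v$ is constant, then $v$ is not harmonic.
\end{enumerate}
\end{lem}

\begin{proof}
We use that a function on $\HH^{m+1}$ which is bounded above cannot have Laplacian bounded below by a positive constant. (Subtract a small multiple of $\log\cosh d(o,\cdot)$ and look at a maximum.)

(1) We have $\D=0$, so the image lies in a geodesic by Lemma \ref{lem:geo}. Since $X$ is unbounded, this geodesic is vertical and $Y$ is constant. Then $\Delta\log X=\pm|\tau|$. The bounded function $\log(X/x)$ has constant Laplacian $m\pm|\tau|$, which must vanish.

(2) Choose points $(s_k,y_k)$ at which $|\tau|$ tends to its supremum, and rescale. In the limit, the subharmonic function $|\tau|^2$ attains its maximum at $(1,0)$. It is therefore constant, and (1) applies.

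(3) We may assume that the boundary map is $0$, so that $|Y|\le Cx$. The Busemann function $b=\log\bigl((X^2+|Y|^2)/X\bigr)$ is convex. If $v$ were harmonic, the bounded function $b\circ v-\log x$ would have Laplacian at least $m$.
\end{proof}

\section{The model problem}\label{sec:model}

The map $(x,y)\mapsto(x,0)$ is biharmonic and not harmonic \cite{Usula}. The goal of this section is to show that, up to translation, it is the only such map that preserves the height.

\begin{thm}\label{thm:liouville}
If $v(x,y)=(x,Y(x,y))$ is a biharmonic map $\HH^{m+1}\to\HH^{n+1}$, then $v$ is harmonic or $Y$ is constant.
\end{thm}

We will show that if $\nabla Y$ is small at one scale, it decays at all smaller scales, so that the boundary map $\phi=Y(0,\cdot)$ is constant on a ball. We then show that $\phi$ cannot be constant on a ball unless $Y$ is constant.

In this section $\nabla Y$ is the Euclidean gradient, $B_r=\{|y|<r\}\subset\R^m$, and $Q=(0,1)\times B_4$. Constants depend only on $m$ and $n$ unless stated otherwise.

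\subsection{The model tension field}
Use the orthonormal frame $E_0=-X\partial_X$, $E_j=X\partial_{Y^j}$, and identify the span of $E_1,\dots,E_n$ with $\R^n$. Then $\nabla_VE_0=V-\langle V,E_0\rangle E_0$ and $\nabla_VE_j=-\langle V,E_j\rangle E_0$. Also $dv(x\partial_x)=-E_0+Y_x$ and $dv(x\partial_{y^i})=Y_{y^i}$. With $e=|\nabla Y|^2$, the tension field is
\begin{equation}\label{eq:tau}
\tau=\tau^0E_0+\sigma,\qquad \tau^0=m-e,\qquad \sigma=x\Delta_0Y-(m+1)Y_x .
\end{equation}
By Lemma \ref{lem:model}(2), the function $\Lambda=m^2-|\tau|^2$ is non-negative. It satisfies
\begin{equation}\label{eq:Lambda}
\Delta\Lambda=-2\D,\qquad \Lambda+|\sigma|^2=e(2m-e).
\end{equation}
In particular $\Lambda+|\sigma|^2\le2me$, and so
\begin{equation}\label{eq:lin}
|\Delta_0Y|\le C|\nabla Y|/x .
\end{equation}

The $\R^n$-component of $\nabla_{x\partial_x}\tau$ is $x\sigma_x+\tau^0Y_x$. The components of $\tau\wedge dv(x\partial_x)$ and $\tau\wedge dv(x\partial_{y^i})$ along $E_0\wedge\R^n$ are $\sigma+\tau^0Y_x$ and $\tau^0Y_{y^i}$. Hence
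\[
\D\ge|x\sigma_x+\tau^0Y_x|^2+|\sigma+\tau^0Y_x|^2+|\tau^0\nabla_yY|^2 .
\]
We claim that
\begin{equation}\label{eq:pointwise}
|x\sigma_x-\sigma|^2\le2\D,\qquad e\le C\bigl(\D+|\sigma|^2+\Lambda\bigr),\qquad|\nabla_yY|\le C\bigl(\sqrt\D+|\sigma|^2+\Lambda\bigr).
\end{equation}
The first inequality is immediate, and so are the other two where $|\tau^0|\ge m/2$. Elsewhere $m/2<e<3m/2$, and $\Lambda+|\sigma|^2\ge3m^2/4$ by \eqref{eq:Lambda}.

Finally, fix $Y_0\in\R^n$ and put $Z=(Y-Y_0)/x$. Since $\Delta Y=x(\sigma+2Y_x)$ and $\Delta x^{-2}=(4+2m)x^{-2}$,
\[
\Delta|Z|^2=\bigl(e-4Z\cdot Y_x+4|Z|^2\bigr)+\bigl(e+2Z\cdot\sigma+2m|Z|^2\bigr).
\]
The first bracket is at least $|Y_x-2Z|^2=|xZ_x-Z|^2$. The second is at least $e-|\sigma|^2/2m\ge\Lambda/2m$. Thus
\begin{equation}\label{eq:key}
\Delta|Z|^2\ge|xZ_x-Z|^2+\frac{\Lambda}{2m}.
\end{equation}

\subsection{A boundary estimate for subsolutions}
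For a $C^1$ function $z$ on $(0,x_1]$ we have
\[
z(x)=\frac{x}{x_1}z(x_1)-\int_x^{x_1}\frac xs\,(sz'-z)\,\frac{ds}s .
\]
Young's convolution inequality then gives Hardy's inequality
\begin{equation}\label{eq:hardy}
\int_0^{x_1}|z|^2\frac{dx}x\le|z(x_1)|^2+2\int_0^{x_1}|xz'-z|^2\frac{dx}x .
\end{equation}

Let $G_p$ be the Green function of $\HH^{m+1}$ with pole $p=(x_p,y_p)$. Recall that $G_p\ge c\,e^{-md}$, where $d=d(p,\cdot)$, and that $G_p+|dG_p|\le Ce^{-md}$ when $d$ is bounded away from $0$. Moreover, $\cosh d=1+|(x,y)-p|^2/(2xx_p)$.

Fix a smooth non-decreasing function $\zeta$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$, and put $\zeta_s=\zeta(x/s)$. Then $|d\zeta_s|+|\Delta\zeta_s|$ is bounded independently of $s$, and is supported in $\{s/2\le x\le s\}$.

\begin{lem}\label{lem:sub}
Let $Z:Q\to\R^n$ be in $W^{2,q}_{\rm loc}$ for all $q<\infty$, and let $\rho\ge0$ be continuous. Suppose that
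\[
\int_{B_4}|Z(x,y)|^2dy\le K\quad(0<x<1),\qquad \Delta|Z|^2\ge|xZ_x-Z|^2+\rho .
\]
Then, for $p\in(0,\frac14]\times B_1$,
\[
|Z(p)|^2+\int_{(0,1/2)\times B_2}G_p\,\rho\,dV\le CKx_p^m .
\]
\end{lem}

\begin{proof}
Any $\chi\in C_c^\infty([0,1)\times B_4)$ satisfies $|d\chi|+|\Delta\chi|\le C_\chi x$ in the hyperbolic metric. First take $\chi\ge0$ equal to $1$ on $[0,\frac12]\times B_3$. As $x^m$ is harmonic,
\[
|\Delta(x^m\chi\zeta_s)|\le Cx^m\bigl(x+\mathbf 1_{\{s/2\le x\le s\}}\bigr).
\]
Testing the inequality with $x^m\chi\zeta_s$ and letting $s\to0$ gives $\int_0^{1/2}\!\int_{B_3}|xZ_x-Z|^2\,dy\,dx/x\le CK$. By \eqref{eq:hardy}, the integral of $|Z|^2$ over the same region is also finite. Therefore
\begin{equation}\label{eq:slab0}
\int_{s/2}^s\int_{B_3}|Z|^2\,dy\,\frac{dx}x\longrightarrow0\qquad(s\to0).
\end{equation}

Now take $\chi\ge0$ supported in $[0,1)\times B_3$ and equal to $1$ on $[0,\frac12]\times B_2$. For $s<x_p/2$ and $\xi=\chi\zeta_s$, Green's formula reads
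\[
|Z(p)|^2+\int G_p\,\xi\,\Delta|Z|^2\,dV=\int|Z|^2\bigl(2\langle dG_p,d\xi\rangle+G_p\Delta\xi\bigr)dV .
\]
On the support of $d\chi$ we have $G_p+|dG_p|\le Cx_p^mx^m$. So the terms in which only $\chi$ is differentiated contribute at most $CKx_p^m$. The remaining terms are bounded by a constant, depending on $p$, times the integral in \eqref{eq:slab0}. Let $s\to0$.
\end{proof}

\subsection{Decay of the gradient}
Define
\[
\mu(s,y)=\sup_{|y'-y|\le4s}|\nabla Y(s,y')|,\qquad [f]_s=\int_{s/2}^s\int_{B_4}f\,dy\,\frac{dx}x .
\]

\begin{lem}\label{lem:box}
With $\mu=\mu(1,0)$, we have
\[
[e]_s\le C\mu^2\quad(0<s\le1),\qquad\int_{B_4}|d\phi|\,dy\le C\mu^2 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:Lambda}, $\Lambda(1,0)\le2m\mu^2$ and $|\sigma(1,y)|^2\le2m\mu^2$ on $B_4$. The function $\Lambda$ is non-negative and superharmonic. The slab defining $[\,\cdot\,]_s$ lies in a hyperbolic ball centred at $(1,0)$ of volume at most $Cs^{-m}$, so the mean value inequality gives $[\Lambda]_s\le C\mu^2$.

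The Riesz decomposition gives $2\int G_{(1,0)}\D\,dV\le\Lambda(1,0)$, and $G_{(1,0)}\ge cx^m$ on $Q$. Combining this with \eqref{eq:hardy} and the first inequality of \eqref{eq:pointwise}, we obtain
\[
\int_0^1\int_{B_4}\bigl(\D+|\sigma|^2\bigr)dy\,\frac{dx}x\le C\mu^2 .
\]
The bound on $[e]_s$ now follows from the second inequality of \eqref{eq:pointwise}. Moreover $[\sqrt\D\,]_s\to0$ as $s\to0$, so the third gives $\limsup_{s\to0}[\,|\nabla_yY|\,]_s\le C\mu^2$. Since $Y(x,\cdot)\to\phi$ uniformly, lower semicontinuity of the total variation gives the bound on $d\phi$.
\end{proof}

The point of the lemma is that $d\phi$ is \emph{quadratically} small.

\begin{lem}\label{lem:decay}
There are $\theta\in(0,\frac1{16})$ and $\mu_0>0$ such that, if $\mu(1,0)\le\mu_0$, then $|\nabla Y(\theta,y)|\le\frac12\mu(1,0)$ for $|y|\le\frac12$.
\end{lem}

\begin{proof}
If $\mu(1,0)=0$, Lemma \ref{lem:box} gives $\nabla Y=0$ on $Q$. Consider then any sequence of biharmonic maps $(x,Y_k)$ with $0<\mu_k:=\mu_k(1,0)\to0$. Let $\bar\phi_k$ be the mean of $\phi_k$ on $B_4$, and put
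\[
W_k=(Y_k-\bar\phi_k)/\mu_k .
\]
Lemma \ref{lem:box} and the Poincar\'e inequality give $\|W_k(0,\cdot)\|_{L^1(B_4)}\le C\mu_k\to0$. The same lemma gives $[\,|\nabla W_k|^2]_s\le C$. Summing over dyadic slabs, we see that $\nabla W_k$ is bounded in $L^2(Q)$ and that
\[
\|W_k(x,\cdot)-W_k(0,\cdot)\|_{L^2(B_4)}\le Cx .
\]

Each $W_k$ satisfies \eqref{eq:lin}, so the sequence is bounded in $W^{2,q}_{\rm loc}(Q)$ for every $q<\infty$. A subsequence converges, weakly in these spaces and strongly in $C^1_{\rm loc}$, to a map $W$ which satisfies \eqref{eq:lin} and $\|W(x,\cdot)\|_{L^2(B_4)}\le Cx$.

Drop the term $\Lambda/2m$ from \eqref{eq:key}, divide by $\mu_k^2$ and pass to the limit. This shows that $Z=W/x$ satisfies the hypotheses of Lemma \ref{lem:sub} with $\rho=0$. Hence $|W|\le Cx^{1+m/2}$ on $(0,\frac14]\times B_1$. The interior estimate for \eqref{eq:lin}, on Euclidean balls of radius $x/2$, yields
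\[
|\nabla W(x,y)|\le C_1x^{m/2}\qquad(x\le\tfrac18,\ |y|\le\tfrac12),
\]
with $C_1$ independent of the sequence.

Fix $\theta<\frac1{16}$ with $C_1\theta^{m/2}<\frac12$. If no $\mu_0$ worked for this $\theta$, a sequence of counterexamples with $\mu_k\to0$ would contradict the $C^1_{\rm loc}$ convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:liouville}}
Suppose that $v$ is not harmonic. By Lemma \ref{lem:model}(2), $\inf\mu=0$, so after a rescaling $\mu(1,0)\le\mu_0$. Let $|y|\le\frac14$. Lemma \ref{lem:decay} gives $\mu(\theta,y)\le\mu_0/2$. Applying it repeatedly to the rescalings centred at $y$, we get $\mu(\theta^j,y)\le2^{-j}\mu_0$ for all $j\ge1$. Hence $\phi$ is constant on $B_{1/4}$. After a further rescaling, $\phi=0$ on $B_4$.

Now $Z=Y/x$ is bounded on $Q$, because $Y$ is Lipschitz. By \eqref{eq:key}, Lemma \ref{lem:sub} applies with $\rho=\Lambda/2m$.

Suppose that $\Lambda\not\equiv0$. Then $\Lambda$ is positive and superharmonic, so it dominates a positive multiple of $\min(G_{(1,0)},1)$. Thus $\Lambda\ge cx^m$ on $Q$ for some $c>0$. Take $p=(s,0)$ with $s$ small. On the cone $\{2s<x<\frac12,\ |y|<x\}$ we have $G_p\ge c(s/x)^m$. Therefore
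\[
Cs^m\ge\int_{(0,1/2)\times B_2}G_p\,\Lambda\,dV\ge c'\,s^m\log\frac1{4s},
\]
with $C$ and $c'>0$ independent of $s$. This is impossible as $s\to0$. So $\Lambda\equiv0$, that is $|\tau|\equiv m$, and $Y$ is constant by Lemma \ref{lem:model}(1).\qed

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Continuous $b$-maps}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $u^*X/x$ is continuous, the first component of any blow-up is a positive constant times $x$. After a dilation of the target, which is an isometry, Theorem \ref{thm:liouville} applies. So every blow-up either is harmonic, or has $Y$ constant and $|\tau|\equiv m$.

By Lemma \ref{lem:blowup}, the distance from $T(p)$ to $\{0,m\}$ tends to $0$ as $p\to\partial M$. A component $S$ of $\partial M$ has arbitrarily thin connected collars. Hence either $T\to0$ along all of $S$, or $T\to m$ along all of $S$.

In the first case, every blow-up at a point of $S$ is harmonic. By Lemma \ref{lem:model}(3), $d\phi\ne0$ wherever it exists on $S$, so $\phi$ is not constant on $S$. In the second case, $u$ is not harmonic and every blow-up at a point of $S$ has constant $Y$. Then $d\phi=0$ wherever it exists on $S$, and the Lipschitz map $\phi$ is constant on $S$.

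Thus, if $u$ is harmonic, $\phi$ is non-constant on each component. Conversely, if $\phi$ is non-constant on each component, then $|\tau|\to0$ at $\partial M$. Since $K_h\le0$, the function $|\tau|^2$ is subharmonic, and it vanishes by the maximum principle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C1}]
Suppose that $d(u^*X)=0$ at some $y_0\in\partial M$. As $p\to y_0$, we have $u^*X/x\to0$, while $|du|_{\bar g,\bar h}$ stays bounded below. Hence $|du|_{g,h}\to\infty$. On the other hand, with $t=-\log X$,
\[
\frac{|d(t\circ u)|_g}{|du|_{g,h}}=\frac{|d(u^*X)|_{\bar g}}{|du|_{\bar g,\bar h}}\longrightarrow0 .
\]
By \eqref{eq:hess}, a fixed multiple of $t$ satisfies the hypotheses of Proposition \ref{prop:est} on $B(p,1)$, for all $p$ near $y_0$. So $|du|_{g,h}$ is bounded near $y_0$, a contradiction. Therefore $d(u^*X)\ne0$ along $\partial M$, and $u$ is a continuous $b$-map. Theorem \ref{thm:main} applies.
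\end{proof}

\subsection{Rough $b$-maps}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
By \eqref{eq:xs}, the function $x^m-x^{m+\varepsilon/2}$ is positive and strictly superharmonic on a collar $(0,x_0)\times\partial M$. Compose it with a smooth concave non-decreasing function that is the identity near $0$ and becomes constant soon enough. We obtain a smooth function $\psi$ on $M^\circ$ with
\[
cx^m\le\psi,\qquad\psi+|d\psi|\le Cx^m,\qquad\Delta\psi\le0,
\]
and with $\Delta\psi<0$ near $\partial M$. The function $f=|\tau|^2$ is bounded and subharmonic. Integration by parts gives, for small $s$,
\begin{equation}\label{eq:carleson}
\int_M\zeta_s\bigl(\psi\,\Delta f-f\,\Delta\psi\bigr)dV\le C\int_{s/2}^s\int_{\partial M}f\,dy\,\frac{dx}x .
\end{equation}
Both terms on the left are non-negative and the right side is bounded. So $\int x^m\Delta f\,dV<\infty$.

For $y\in\partial M$ and $R\in\mathbb N$, let $\Gamma_R(y)$ be the $R$-neighbourhood, for $g$, of the segment $(0,x_0)\times\{y\}$. A point $p$ lies in $\Gamma_R(y)$ for a set of $y$ of measure at most $C_Rx(p)^m$. By the theorems of Fubini and Rademacher, almost every $y_0\in\partial M$ has two properties: $\phi$ is differentiable at $y_0$, and $\int_{\Gamma_R(y_0)}\Delta f\,dV<\infty$ for all $R$.

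Fix such a $y_0$, and let $v$ be a blow-up with $y_k=y_0$. Under the rescalings, each compact subset of $\HH^{m+1}$ corresponds to subsets of a fixed $\Gamma_R(y_0)$ which tend to $y_0$. Hence $\Delta|\tau(v)|^2=0$. So $\D=0$ for $v$, and $|\tau(v)|$ is constant. The boundary map of $v$ is $d\phi_{y_0}$. By parts (1) and (3) of Lemma \ref{lem:model}, the constant is $0$ if $d\phi_{y_0}\ne0$, and $m$ if $d\phi_{y_0}=0$. We have proved that
\[
\lim_{x\to0}T(x,y)=\begin{cases}0&\text{if }d\phi_y\ne0,\\ m&\text{if }d\phi_y=0,\end{cases}\qquad\text{for almost every }y\in\partial M .
\]

If $u$ is harmonic, it follows that $d\phi\ne0$ almost everywhere. Conversely, if $d\phi\ne0$ almost everywhere, the right side of \eqref{eq:carleson} tends to $0$ by dominated convergence. Then $f\Delta\psi\equiv0$, so $f=0$ near $\partial M$, and $f\equiv0$ by the maximum principle.
\end{proof}

\subsection{Quasi-isometric embeddings}

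\begin{proof}[Proof of Theorem \ref{thm:qi}]
Let $u:M\to N$ be the embedding, and let $\dim M=m+1\ge2$. Scale the metrics so that $\Ric_g\ge-m$ and $K_h\le-1$. Images of unit balls have bounded diameter. So Proposition \ref{prop:est}, with $w=\frac12d(u(p),\cdot)^2$, shows that $|du|$ and $|\tau|$ are bounded.

Suppose that $\tau_*=\sup|\tau|>0$, and put $\Lambda=\tau_*^2-|\tau|^2$. Then $\Lambda\ge0$ and $\Delta\Lambda\le-2\D$. By Laplacian comparison,
\[
\frac{d}{dr}\Bigl(\sinh^{-m}r\int_{\partial B(p,r)}\Lambda\Bigr)\le-2\sinh^{-m}r\int_{B(p,r)}\D .
\]
Fix $R>0$. Integrating in $r$ gives $\int_{B(p,R+1)}(\Lambda+\D)\le C_R\Lambda(p)$.

For $p'\in B(p,1)$ and a unit vector $\vartheta$ at $p'$, let $I(p',\vartheta)=\int_0^R\sqrt\D(\exp_{p'}r\vartheta)\,dr$. The volume density in polar coordinates is at least $r^m$, so
\[
\int_{B(p,1)}\int I(p',\vartheta)\,d\vartheta\,dp'\le\int_{B(p,1)}\int_{B(p,R+1)}\frac{\sqrt{\D}(z)}{d(p',z)^{m}}\,dz\,dp'\le C_R\sqrt{\Lambda(p)} .
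\]
Now $\inf\Lambda=0$, and unit balls have volume bounded below. Hence, for any $\delta\in(0,\tau_*/4)$, there is a point $p'$ with $|\tau(p')|\ge\frac34\tau_*$ and $\int I(p',\vartheta)\,d\vartheta\le\delta^2$.

For $\vartheta$ outside a set of measure at most $\delta$, we have $I(p',\vartheta)\le\delta$. Along such a ray $|\tau|\ge\tau_*/2$, because $|\nabla\tau|\le\sqrt\D$. By Lemma \ref{lem:geo}, the point $u(\exp_{p'}R\vartheta)$ lies within $C_R\delta/\tau_*$ of the geodesic $\gamma$ tangent to $\tau(p')$. The map $\vartheta\mapsto u(\exp_{p'}R\vartheta)$ is Lipschitz, with constant independent of $p'$. So, for $\delta$ small, $u$ sends the whole sphere $\partial B(p',R)$ within distance $1$ of $\gamma$.

Compose $u$ with the nearest point projection to $\gamma\cong\R$. Since the sphere is connected, two antipodal points have the same value. These points are at distance $2R$, and their images under $u$ are at distance at most $2$. For large $R$ this is impossible for a quasi-isometric embedding.
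\end{proof}

\section{Two examples}\label{sec:ex}

Both examples use the known reduction of \eqref{eq:bih} to a system of ordinary differential equations for rotationally symmetric maps \cite{WOY,MOR}.

\subsection{A logarithmic loss}

\begin{proof}[Proof of Theorem \ref{thm:ex}(1)]
In geodesic polar coordinates on $\HH^{m+1}$, let $u(r,\vartheta)=(\alpha(r),\vartheta)$. Put
\[
\mathcal Lz=z''+m\coth r\,z',\qquad U=\frac{\sinh2\alpha}{2\sinh^2r},\qquad V=\frac{\cosh2\alpha}{\sinh^2r}.
\]
The map is biharmonic, with radial tension field of size $F$, exactly when
\[
\mathcal L\alpha=F+mU,\qquad\mathcal LF=mVF .
\]
The functions $\alpha/r$ and $F/r$ satisfy a system $z''+\frac{m+2}rz'=\Psi(r^2,z,rz')$ with $\Psi$ analytic. So, for each $s\ge0$, there is a unique odd analytic local solution with $\alpha'(0)=F'(0)=s$, and it depends continuously on $s$.

We use repeatedly the identity $(\sinh^mr\,z')'=\sinh^mr\,\mathcal Lz$. It shows that $\alpha'$ and $F'$ are positive when $s>0$. By l'H\^opital's rule, it also gives the following as $r\to\infty$:
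\begin{enumerate}
\item[(a)] $\liminf\mathcal Lz\le m\liminf z'\le m\limsup z'\le\limsup\mathcal Lz$;
\item[(b)] if $\mathcal Lz\sim f$, where $f>0$ and $f'/f\to0$, then $z'\sim f/m$.
\end{enumerate}

\emph{Step 1: global solutions.} Let $\mathcal S\subset[0,1]$ be the set of $s$ for which $\alpha\le r$ on the maximal interval of existence. Such solutions are global, because the equation for $F$ is linear. The set $\mathcal S$ is closed.

Let $s\in\mathcal S$ be positive. By (a), the increasing function $F$ has a limit $mc\le m$. On $[1,\infty)$ the functions $U\le V$ are bounded, so $\alpha'$ is bounded and $\log V$ is Lipschitz. Integrating the equation for $F$ over $[r-1,r]$ shows that $F'$ dominates a positive multiple of $V$ for $r\ge2$. Hence $V$ is integrable at infinity, and $V\to0$. By (a), $F'\to0$ and $\alpha'\to c$. These conclusions also hold for $s=0$, with $c=0$.

\emph{Step 2: a solution with $c=1$.} Let $\mathcal U$ be the set of $s\ge0$ for which the solution is global and $\limsup\alpha/r<1$. It contains $0$. The function $\alpha-r$ has no positive local maximum, since at such a point $\alpha''=F+m(U-\coth r)>0$. So $\mathcal U\subset\mathcal S$.

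We claim that $\mathcal U$ is open in $[0,\infty)$. Let $s_0\in\mathcal U$ have slope $c<1$, and fix $c_1\in(c,1)$ and a small $\eta>0$. For $R$ large and $s$ close to $s_0$,
\[
\alpha(R)<c_1R,\qquad\alpha'(R)<c_1,\qquad F(R)<mc+\eta,\qquad F'(R)<\eta .
\]
As long as $\alpha'\le c_1$ and $F\le m$ on $[R,r]$, we have $U\le V\le Ce^{-2(1-c_1)r}$ there. Integrating $F''+mF'\le mVF$ then gives
\[
F+mU\le mc+2\eta+Ce^{-2(1-c_1)R}<mc_1 .
\]
So $F$ stays below $m$, and $\mathcal L\alpha<mc_1$ prevents $\alpha'$ from reaching $c_1$. Hence $s\in\mathcal U$, which proves the claim.

It follows that $s_*=\sup\mathcal U$ is positive and lies in $\mathcal S\setminus\mathcal U$. For this value, $F\to m$ and $\alpha'\to1$.

\emph{Step 3: asymptotics.} For $s=s_*$, put $\delta=r-\alpha$, $E=e^{-2\delta}$ and $\ell=m-F>0$. Then $U\sim E$ and $V\sim2E$. Also $E\to0$, $E'/E\to0$ and $\ell\to0$. By (b), $-\ell'\sim2mE$. L'H\^opital's rule gives $E/\ell\to0$, and so $\ell'/\ell\to0$. Therefore
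\[
\mathcal L\delta=\ell-mU+O(e^{-2r})\sim\ell ,
\]
and $\delta'\sim\ell/m$ by (b). It follows that $(\ell^2)'/E'\to2m^2$, so $\ell^2\sim2m^2E$ and $(1/\ell)'\to1/m$. Thus $\ell\sim m/r$ and $e^\delta\sim\sqrt2\,r$.

The map $u$ is a diffeomorphism because $\alpha'>0$ and $\alpha\to\infty$, and it extends continuously by the identity of the sphere. It is not harmonic because $F>0$. Its differential is bounded because $\alpha'$ is bounded and $\alpha\le r$. Finally, $x$ is asymptotic to a multiple of $e^{-r}$, so $u^*x/x\sim e^\delta\sim\sqrt2\log(1/x)$.
\end{proof}

\subsection{The curvature assumption}

\begin{proof}[Proof of Theorem \ref{thm:ex}(2)]
On $[-\frac\pi2,\frac\pi2]\times S^1$, with coordinates $(s,\vartheta)$, set
\[
F=\cos^2s,\qquad H=9(2+\sin s),\qquad \beta=2\sec s+3\cos s,\qquad\psi^2=C+\beta^2-2\int_0^sH\beta .
\]
The integral grows only logarithmically at the ends, so $\psi^2>0$ when $C$ is large. With $x=\cos s$, the function $x^2\psi^2=4+O(x^2\log x)$ is polyhomogeneous. Hence
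\[
g=\frac HF(ds^2+d\vartheta^2),\qquad h=\beta^2ds^2+\psi^2d\vartheta^2
\]
are conformally compact.

Let $\rho=\int_0^s\beta$, so that $h=d\rho^2+\psi^2d\vartheta^2$ and $\psi\psi_\rho=\beta'-H$. The tension field of the identity, as a map from $g$ to $h$, is
\[
\tau=\frac FH(\rho''-\psi\psi_\rho)\,\partial_\rho=F\,\partial_\rho\ne0 .
\]
Equation \eqref{eq:bih} reduces to $F''=(\psi\psi_\rho)_\rho F$, that is, to $\beta F''/F=\beta''-H'$. Both sides equal $4\sec^3s-2\sec s-12\cos s$.
\end{proof}

\end{document}
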